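\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\bH{{\mathbb H}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\begin{document}

\title{\Large\bf A Necessary and Sufficient Condition for Global Dirichlet\\
Heat Kernel Estimates of L\'evy Processes in Half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be an arbitrary L\'evy process in $\R^d$ with transition density $p_t$.
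We show that its Dirichlet heat kernel in a half-space is bounded above and below,
for all $t>0$, by constant multiples of the product of two survival probabilities and
$p_{(1\pm\eps)t}$ if and only if $\sup_z p_t(z)\le Kp_{2t}(0)$ for all $t>0$.
For symmetric processes this means that the sublevel sets of the L\'evy exponent
are volume doubling. The L\'evy measure may be singular, non-symmetric and
non-monotone, and the constants depend only on $K$ and $\eps$.
Under the same condition we prove an upper bound in every open set.
We also obtain two-sided large time estimates in half-space-like open sets with
arbitrary boundary, provided $X$ can jump across the boundary layer.
\end{abstract}

\bigskip
\noindent {\bf AMS 2020 Mathematics Subject Classification}: Primary 60J35, 60G51;
Secondary 35K08, 47G20

\bigskip\noindent
{\bf Keywords and phrases}: Dirichlet heat kernel, L\'evy process, survival probability,
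Harnack inequality, Wiener--Hopf factorization, volume doubling.

\section{Introduction}

The Dirichlet heat kernel $p_D(t,x,y)$ of a Markov process is the transition density of
the process killed when it leaves an open set $D$. It can seldom be computed, so one
tries to compare it with the free transition density. The expected comparison is a
factorization: $p_D(t,x,y)$ should be of the order of the free density times one
survival probability for $x$ and one for $y$. For diffusions in Lipschitz domains this
is due to Varopoulos \cite{V}.

For the fractional Laplacian, such estimates were proved in $C^{1,1}$ open sets by Chen,
Kim and Song \cite{CKS}, in $\kappa$-fat sets by Bogdan, Grzywny and Ryznar \cite{BGR},
and for all times in half-space-like $C^{1,1}$ open sets by Chen and Tokle \cite{CT}.
Chen, Kim and Song then made a conjecture \cite[(1.9)]{CKS4} for rotationally symmetric
L\'evy processes with exponent $\Psi(|\xi|)$. It asserts that for a large class of them,
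and for half-space-like $C^{1,1}$ open sets $D$,
\begin{equation}\label{e:conj}
c_1^{-1}\varphi(t,x)\varphi(t,y)\,p_t(c_2(y-x))\le p_D(t,x,y)\le
c_1\varphi(t,x)\varphi(t,y)\,p_t(c_3(y-x))
\end{equation}
for all $t>0$ and $x,y\in D$. Here $p_t$ is the free density and
$\varphi(t,x)=1\wedge\big(t\Psi(1/{\rm dist}(x,\partial D))\big)^{-1/2}$.
This was verified in \cite{BGR3} for unimodal processes with global weak scaling.

Chen and Kim \cite{CK} asked how general a L\'evy process can be and still admit global
two-sided estimates. In the half-space they proved a version of \eqref{e:conj}, with
constants in the time variable as well, for symmetric processes whose L\'evy density
lies between two damped stable-like radial functions. Their proof uses the parabolic
Harnack inequality, an averaging condition ({\bf UJS}) on the L\'evy density, a
comparison ({\bf Comp}) of the exponent in different directions, weak radial
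monotonicity ({\bf HKC}) of $p_t$, and explicit bounds for $p_t$.

Later work has treated further unimodal processes \cite{CKK,KM}, kernels comparable to
rotationally symmetric ones \cite{CKSV,CS,GKK,L,SW}, and processes jumping along the
coordinate axes \cite{CHZ,KW}. In each of these papers the jumping measure has a
prescribed shape. As far as we know, no two-sided estimate is available for general
L\'evy measures, even in a half-space. One obstacle is that $p_t$ then has no known
explicit bounds. Another is that the Harnack inequality may fail \cite{BC}.

In this paper we answer the question of \cite{CK} for half-spaces, for the estimate with
constants in the time variable, by a necessary and sufficient condition.
Let $X=(X_t,\P_x)$ be a L\'evy process in $\R^d$, $d\ge1$, with L\'evy measure $\nu$ and
$\E_0[e^{i\xi\cdot X_t}]=e^{-t\Psi(\xi)}$. Objects attached to the dual process $-X$
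carry a hat. We assume only that $X_t-X_0$ has a density $p_t$ for every $t>0$.
If all these densities are bounded, they have continuous versions, which we always use.
For $T\in(0,\infty]$, consider the following on-diagonal doubling condition:
every $p_t$ is bounded, and there is $K\ge1$ such that
$$
\sup_{z\in\R^d}p_t(z)\le K\,p_{2t}(0)\qquad\hbox{for } 0<t<T. \eqno({\bf OD}_T)
$$
We write ({\bf OD}) when $T=\infty$. For an open set $D$, let
$\tau_D:=\inf\{t>0:X_t\notin D\}$ and
$$
S_D(t,x):=\P_x(\tau_D>t),\qquad M_D(t,x):=t^{-1}\E_x[\tau_D\wedge t].
$$

Our main result, Theorem \ref{t:main}, concerns the half-space $\bH=\{x_d>0\}$ and any
fixed $\eps\in(0,1/2]$. It says that the estimate
\begin{equation}\label{e:main}
c^{-1}S_\bH(t,x)\wh S_\bH(t,y)\,p_{(1-\eps)t}(y-x)\le p_\bH(t,x,y)\le
c\,S_\bH(t,x)\wh S_\bH(t,y)\,p_{(1+\eps)t}(y-x)
\end{equation}
holds for all $t>0$ and $x,y\in\bH$ {\it if and only if} ({\bf OD}) holds.
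The constant $c$ depends only on $K$ and $\eps$, so it is the same for all half-spaces.
If $X$ is symmetric, the survival probabilities are explicit, and ({\bf OD}) is
equivalent to
$$
|\{\xi:\Psi(\xi)\le2\lambda\}|\le c\,|\{\xi:\Psi(\xi)\le\lambda\}|<\infty
\qquad\hbox{for all }\lambda>0; \eqno({\bf VD})
$$
see Corollary \ref{c:sym}. Thus, for symmetric processes, whether \eqref{e:main} holds
depends only on the size of $\Psi$. The theorem covers the processes of \cite{CK}, all
strictly stable processes with $p_1(0)>0$, and processes with purely atomic L\'evy
measures; see Example \ref{ex:1}.

We also prove two results for other open sets. Under ({\bf OD}), the upper bound in
\eqref{e:main} holds in every open set $D$ once $S_D$ is replaced by $M_D$
(Theorem \ref{t:upper}). Moreover, \eqref{e:main} itself holds for large $t$ in every
open set lying between two parallel half-spaces, provided $X$ can jump across the layer
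between them in both directions (Theorem \ref{t:like}). No regularity of the boundary is
needed. We do not treat small time lower bounds in curved sets. For singular L\'evy
measures these can fail even in smooth convex sets \cite{CHZ}.

The proof has two new ingredients. The first is Theorem \ref{t:harnack}: condition
({\bf OD}) implies a Harnack inequality for $p_t(z)$ at every point $z$, however far
from the origin. To prove it we cut a path into blocks. If one block has a small
increment, that block smooths the density at a polynomial cost. If no block does, we
insert additional blocks with small increments, and the number of ways of doing so is
exponentially large. The second ingredient is Lemma \ref{l:id}, an identity obtained by
squaring the Wiener--Hopf factorization. It writes the killed kernel as an average of
free kernels, and it replaces both interior lower bounds and chaining.

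Several other ideas are borrowed. For diffusions, the passage from on-diagonal to
off-diagonal bounds is classical; see \cite{G}. Our near-diagonal lower bound follows the
Lipschitz argument of \cite{HS}. Condition ({\bf VD}), and metrics defined through
$\Psi$, appear in \cite{JKLS,KS}. The splitting of paths at the exit time of a ball in
Section \ref{S:4} follows \cite{BGR,CK}. The half-space Wiener--Hopf factorization was
used for Green operators in \cite{TT}, and convolution identities of a related kind for
ladder measures are found in \cite{AC,CM}.

We use the following notation. We write $a\wedge b:=\min\{a,b\}$, and $f\asymp g$ if
$f/g$ lies between two positive constants. The unit vector along the last axis is $e_d$,
and $X^d$ is the last coordinate of $X$. The law of $X_t-X_0$ is $\mu_t$. Densities are
identified with measures, $|\gamma|$ is the total mass of a measure $\gamma$, and
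$\gamma^{*0}:=\delta_0$. For a set, $|\cdot|$ is Lebesgue measure. The letter $c$ denotes
a positive constant that may change from line to line. In Theorem \ref{t:harnack} and in
Sections \ref{S:2}, \ref{S:4} and \ref{S:5} it depends only on $K$ and on the parameter
$\eta$ or $\eps$.

\section{Setup and basic estimates}\label{S:2}

In this section every $p_t$ is bounded. Then $p_t\in L^2$, so $e^{-t\Psi}\in L^1$ and
$p_t\in C_0(\R^d)$ for every $t>0$. The function $m(t):=\sup_zp_t(z)$ is non-increasing,
and
\begin{equation}\label{e:L2}
m(2s)\le\|p_s\|_2^2\le m(s).
\end{equation}

We first fix the version of $p_D$. For $x\in D$, the measure
$\P_x(X_t\in\cdot\,,\tau_D>t)$ has a density $q_t(x,\cdot)\le m(t)$. Its $L^1$ distance
from $\int_Dp_\delta(z-x)q_{t-\delta}(z,\cdot)dz$ is at most $\P_x(\tau_D\le\delta)$,
which tends to $0$ locally uniformly in $D$ as $\delta\to0$. Hence $x\mapsto q_t(x,\cdot)$
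is continuous on $D$ in $L^1$ and in $L^2$, and $S_D(t,\cdot)$ is continuous.
By Hunt's switching identity \cite[Theorem II.5]{B}, $q_t(x,y)=\wh q_t(y,x)$ a.e. Therefore
\begin{equation}\label{e:pD}
p_D(t,x,y):=\int_Dq_{t/2}(x,z)\,\wh q_{t/2}(y,z)\,dz
\end{equation}
is a version of $q_t(x,y)$ that is continuous on $D\times D$. It satisfies
$p_D(t,x,y)=\wh p_D(t,y,x)$ and the Chapman--Kolmogorov equation everywhere. Note also that
\begin{equation}\label{e:SM}
S_D(t,x)\le M_D(t,x)\le1,\qquad M_D(t,x)\le M_D(u,x)\le\frac tu\,M_D(t,x)
\quad\hbox{for }0<u\le t.
\end{equation}

Euclidean balls are not adapted to a general $X$. We measure distances instead by
$$
\rho_s(w):=\|p_s(\cdot+w)-p_s\|_2\big/\|p_s\|_2 .
$$
This function is continuous, even and subadditive, and $\rho_s(0)=0$. By Plancherel's
theorem,
\begin{equation}\label{e:rho}
\rho_s(w)^2=2\int(1-\cos(\xi\cdot w))\,\pi_s(d\xi),
\end{equation}
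where $\pi_s$ is the probability measure proportional to $e^{-2s\re\Psi(\xi)}d\xi$.
In particular $\wh\rho_s=\rho_s$.

\begin{lemma}\label{l:lip}
Let $s>0$.

{\rm (i)} $|p_u(z+w)-p_u(z)|\le m(s)\rho_s(w)$ for $u\ge2s$ and $z,w\in\R^d$.

{\rm (ii)} $\int\re\Psi\,d\pi_s\le m(s/2)/(s\,m(2s))$.
\end{lemma}

\pf Since $p_u=p_{u-s}*p_s$, the left side of (i) is at most
$\|p_{u-s}\|_2\|p_s\|_2\,\rho_s(w)$. Since $ae^{-2sa}\le s^{-1}e^{-sa}$ for $a\ge0$, the
left side of (ii) is at most $s^{-1}\|p_{s/2}\|_2^2/\|p_s\|_2^2$. Now use \eqref{e:L2}.
\qed

\begin{lemma}\label{l:sector}
Suppose $({\bf OD}_T)$ holds, and let $\kappa:=\log_2K$.

{\rm (i)} $m(u)\le K(v/u)^\kappa m(v)$ for $0<u\le v<2T$.

{\rm (ii)} $\P_0(X^d_u>0)\ge1/(2K)$ for $0<u<T$.

{\rm (iii)} $|\im\Psi(\xi)|\le\pi K\,\re\Psi(\xi)+\pi/(2T)$ for $\xi\in\R^d$.
\end{lemma}

\pf For (i), iterate $m(v/2)\le Km(v)$. Next let $u<T$, and let $G$ be a Borel set such
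that $G\cup(-G)$ has full Lebesgue measure. Then
$m(u)/K\le\int p_u(w)p_u(-w)dw\le2m(u)\mu_u(G)$, so $\mu_u(G)\ge1/(2K)$. This gives (ii).

For (iii), replacing $\xi$ by $-\xi$ if necessary, we may assume
$b:=\im\Psi(\xi)>\pi/(2T)$. Take $u=\pi/(2b)$ and $G=\{w:\sin(\xi\cdot w)\ge0\}$. Then
$$
\frac1{2K}\le\mu_u(G)\le1+\E_0[\sin(\xi\cdot X_u)]=1-e^{-u\re\Psi(\xi)}
\le\frac{\pi\,\re\Psi(\xi)}{2b}.
$$
\qed

Suppose $({\bf OD}_T)$ holds. Given $t\in(0,T)$ and $\eta\in(0,1/4]$, put
\begin{equation}\label{e:balls}
r:=\frac{(\eta/4)^\kappa}{8K^2},\qquad B_j:=\{w:\rho_{\eta t/4}(w)<jr\},\qquad B:=B_1.
\end{equation}
These sets are open and symmetric, and $\overline{B_i}+B_j\subset B_{i+j}$. They are the
same for the dual process, which also satisfies $({\bf OD}_T)$. Let
$\sigma:=\inf\{u>0:X_u-X_0\notin B\}$.

\begin{lemma}\label{l:ball}
There is $A=A(K,\eta)\ge1$ such that, with $\theta:=(\eta/2)\wedge(4A)^{-1}$, the
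following hold.

{\rm (i)} $p_u(w)\ge m(t)/(2K)$ for $\eta t/2\le u\le2t$ and $w\in B_4$.

{\rm (ii)} $\nu(B^c)\le A/t$.

{\rm (iii)} $\P_x(\sigma\le\zeta)\le A\,\E_x[\zeta]/t$ for every bounded stopping time
$\zeta$. In particular, $\mu_u(B^c)\le Au/t$.

{\rm (iv)} $\E_x[\tau_D\wedge\sigma\wedge\theta t]\ge\frac12\theta t\,M_D(t,x)$ for every
open set $D$ and $x\in D$.
\end{lemma}

\pf Let $s=\eta t/4$. In (i) we have $p_u(0)\ge m(u/2)/K\ge m(t)/K$. By Lemmas
\ref{l:lip}(i) and \ref{l:sector}(i),
$|p_u(w)-p_u(0)|\le4r\,m(s)\le m(t)/(2K)$. This proves (i).

By Lemmas \ref{l:lip}(ii) and \ref{l:sector}(iii), $\int|\Psi|d\pi_s\le c/s$. Choose $A$
so that $2r^{-2}\int|\Psi|d\pi_s\le A/t$. Since
$\int(1-\cos(\xi\cdot w))\nu(dw)\le\re\Psi(\xi)$, (ii) follows from \eqref{e:rho}.

The process $e^{i\xi\cdot(X_u-x)}+\Psi(\xi)\int_0^ue^{i\xi\cdot(X_v-x)}dv$ is a
$\P_x$-martingale. Hence
$$
\E_x\big[1-\cos(\xi\cdot(X_{\zeta\wedge\sigma}-x))\big]\le|\Psi(\xi)|\,\E_x[\zeta].
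$$
Integrating against $2\pi_s$ and using $\rho_s(X_\sigma-x)\ge r$, we get (iii).

Finally, apply (iii) to $\zeta=\tau_D\wedge\theta t$. This gives
$$
\E_x[\zeta]-\E_x[\zeta\wedge\sigma]\le\theta t\,\P_x(\sigma\le\zeta)\le\tfrac12\E_x[\zeta].
$$
Since $\E_x[\zeta]\ge\theta t\,M_D(t,x)$ by \eqref{e:SM}, (iv) follows.
\qed

\section{Condition ({\bf OD}) and a Harnack inequality}\label{S:3}

\begin{thm}\label{t:harnack}
Suppose $({\bf OD}_T)$ holds. Let $t\in(0,T)$ and $\eta\in(0,1/4]$, and let $B_2$ be as in
\eqref{e:balls}. There is $c=c(K,\eta)$ such that
$$
p_u(z)\le c\,p_v(z+w)
$$
for all $z\in\R^d$ and $w\in B_2$, whenever $u\ge\eta t$ and $u+\eta t\le v\le2t$.
\end{thm}

\pf Let $n$ run through $1,2,4,\dots$, and write $h=u/n$, $g_h=p_h\1_B$ and
$b_h=p_h\1_{B^c}$. Divide $[0,u]$ into $n$ blocks of length $h$. Let $E_n$ be the event
that the increment of $X$ over each block lies outside $B$. By Lemma \ref{l:ball}(iii),
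$\P_0(E_n)\to0$. So almost surely either $E_1^c$ or one of the events
$E_n\setminus E_{2n}$ occurs.

On $E_n\setminus E_{2n}$, one of the $2n$ half-blocks has its increment in $B$, and the
$n-1$ blocks not containing it have their increments outside $B$. Therefore, a.e.,
\begin{align}
p_u&\le p_u\1_B+\sum_n2n\;g_{h/2}*p_{h/2}*b_h^{*(n-1)}\nonumber\\
&\le c\,m(t)\1_B+c\sum_nn^{1+\kappa}\,m(t)\,\1_B*p_{h/2}*b_h^{*(n-1)},\label{e:dec}
\end{align}
where we used Lemma \ref{l:sector}(i).

We now insert $k=\lfloor\theta n/2\rfloor$ further blocks with increments in $B$.
Note that $k\le n-1$ and $kh\le\theta t$. By Lemma \ref{l:ball}(iii),
$$
g_h^{*k}(B)\ge1-k\mu_h(B^c)-\mu_{kh}(B^c)\ge1-2A\theta\ge1/2,
$$
and so $\1_B\le2\,\1_{B_2}*g_h^{*k}$. On the other hand, by the binomial formula,
$$
\mu_{(n-1+k)h}=(g_h+b_h)^{*(n-1+k)}\ge\binom{n-1+k}{k}\,g_h^{*k}*b_h^{*(n-1)}
\ge2^k\,g_h^{*k}*b_h^{*(n-1)}.
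$$
With $u_n:=(n+k-\frac12)h$, these two inequalities give
\begin{equation}\label{e:gain}
\1_B*p_{h/2}*b_h^{*(n-1)}\le2^{1-k}\,\1_{B_2}*p_{u_n}.
\end{equation}

Since $u_n\le u+\theta t$, we have $\eta t/2\le v-u_n\le2t$. By Lemma \ref{l:ball}(i),
$m(t)\1_{B_2}\le2Kp_{v-u_n}(\cdot+w)$. Hence
$$
m(t)\,\1_{B_2}*p_{u_n}(z)\le2Kp_v(z+w).
$$
Likewise $m(t)\1_B(z)\le2Kp_v(z+w)$. Inserting these bounds and \eqref{e:gain} in
\eqref{e:dec}, we obtain
$$
p_u(z)\le c\Big(1+\sum_nn^{1+\kappa}2^{-\theta n/2}\Big)p_v(z+w)
$$
for a.e.\ $z$. The series converges, and both sides are continuous in $z$.
\qed

In particular, ({\bf OD}) implies $p_t\le c\,p_{2t}$ for all $t>0$. The next proposition
is the converse. It is immediate for symmetric processes with bounded densities, since
then $m(t)=p_t(0)$. In general we must show that the densities are bounded and that they
are nearly maximal at the origin.

\begin{prop}\label{p:conv}
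Suppose there are $\Lambda>1$ and $c_0\ge1$ such that $\mu_u\le c_0\,\mu_{\Lambda u}$ for
all $u>0$. Then {\rm ({\bf OD})} holds.
\end{prop}

\pf For $u<v\le\Lambda u$, put $u'=(v-u)/(\Lambda-1)\le u$. Then
$\mu_u=\mu_{u-u'}*\mu_{u'}\le c_0\mu_v$. By iteration, with $\gamma=\log c_0/\log\Lambda$,
\begin{equation}\label{e:time}
\mu_u\le c_0(v/u)^\gamma\mu_v\qquad\hbox{for }0<u\le v.
\end{equation}
For a Borel set $G$ and $n\ge2$, either one of $n$ consecutive increments lies in $G$ or
none does. Thus
\begin{equation}\label{e:one}
p_{nu}\le n\,(p_u\1_G)*p_{(n-1)u}+(p_u\1_{G^c})^{*n}\quad\hbox{a.e.}
\end{equation}

{\it Step 1: the densities are bounded.} Fix $u>0$, and choose $R$ so that
$G=\{p_u\le R\}$ has $\mu_u(G)\ge1/2$. By \eqref{e:time} and \eqref{e:one},
$$
\int\big(p_u(z)-c_0Rn^{\gamma+1}\big)^+dz\le c_0n^\gamma2^{-n}\qquad\hbox{for all }n\ge2.
$$
Hence $\|p_u\|_2^2=2\int_0^\infty\!\int(p_u(z)-\lambda)^+dz\,d\lambda<\infty$, and
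$p_{2u}$ is bounded. So we may use \eqref{e:L2} and Lemma \ref{l:lip}. Moreover
\eqref{e:one} now holds everywhere, and its last term is at most
$m(u)\mu_u(G^c)^{n-1}$. By \eqref{e:time}, $m(u)\le Lm(2u)$ with $L=c_02^\gamma$.

Set $\delta=1/(2L^2)$, and fix an integer $k\ge128L^3/\delta^2$. Let $h>0$ and $s=kh$.
Let $N\ge2$ be an integer, to be chosen later, and put $n=2kN+1$.

{\it Step 2: $p_{2sN}$ is large at a point near the origin.} Let $Y,Y'$ be independent
with law $\mu_h$. By \eqref{e:rho} and Lemma \ref{l:lip}(ii),
$$
\E[\rho_s(Y-Y')^2]=2\int(1-e^{-2h\re\Psi})\,d\pi_s\le4L^2/k .
$$
So there is $a\in\R^d$ such that $G=\{z:\rho_s(z-a)<\delta/4\}$ satisfies
$\mu_h(G^c)\le1/(2L)$. Then $\int_Gp_h^2\ge m(2h)-m(h)/(2L)\ge m(h)/(2L)$, and therefore
$p_h(z)\ge m(h)/(2L)$ for some $z\in G$. Applying \eqref{e:time} and \eqref{e:one} at
this point, we get
\begin{equation}\label{e:st2}
\frac{m(h)}{2Lc_0n^\gamma}\le p_{nh}(z)\le
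n\sup_{\rho_s(w)<\delta/2}p_{2sN}(w)+2^{1-n}m(h).
\end{equation}

{\it Step 3: moving to the origin.} Let $G'=\{p_{2s}\ge\delta m(s)\}$. Since
$$
2\delta m(s)\le m(4s)\le\|p_{2s}\|_2^2\le\delta m(s)+m(s)\mu_{2s}(G'),
$$
we have $\mu_{2s}(G')\ge\delta$. If $\rho_s(w)<\delta/2$ and $b\in G'$, then
$p_{2s}(b)\le2p_{2s}(b-w)$ by Lemma \ref{l:lip}(i). So \eqref{e:one} gives
\begin{align*}
p_{2sN}(w)&\le2N\int p_{2s}(b-w)\,p_{2s(N-1)}(w-b)\,db+(1-\delta)^{N-1}m(h)\\
&=2Np_{2sN}(0)+(1-\delta)^{N-1}m(h).
\end{align*}
Choose $N$, independently of $h$, so large that
$n(1-\delta)^{N-1}+2^{1-n}\le(4Lc_0n^\gamma)^{-1}$. Then \eqref{e:st2} yields
$p_{2sN}(0)\ge c\,m(h)\ge c\,m(sN)$, with $c$ independent of $h$. As $sN=kNh$ is an
arbitrary positive number, ({\bf OD}) holds.
\qed

\section{Upper bound estimates in open sets}\label{S:4}

In this section and the next we assume $({\bf OD}_T)$. We fix $t\in(0,T)$ and
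$\eta\in(0,1/4]$, and take $B$, $\sigma$, $A$ and $\theta$ from Section \ref{S:2}.
The following lemma takes over the role that ({\bf UJS}) plays in \cite{CK}.

\begin{lemma}\label{l:jump}
For every $z\in\R^d$,
$$
t\int_{B^c}p_{(1+\eta)t}(z-w)\,\nu(dw)\le c\,p_{(1+3\eta)t}(z).
$$
\end{lemma}

\pf Let $\nu_1=\1_{B^c}\nu$ and $h=\theta t$, so that $h|\nu_1|\le A\theta\le1/4$.
Write $X$ as the independent sum of a compound Poisson process with L\'evy measure
$\nu_1$ and a L\'evy process with increment laws $\mu'_u$. Then
$\mu_h\ge e^{-1/4}h\,\nu_1*\mu'_h$, and $\mu'_h(B)\ge\mu_h(B)-h|\nu_1|\ge1/2$. Hence
$$
p_{(1+3\eta)t}(z)\ge e^{-1/4}h\int_{B^c}\int_Bp_{(1+3\eta)t-h}(z-w-w')\,\mu'_h(dw')\,\nu(dw).
$$
By Theorem \ref{t:harnack}, the integrand is at least $c\,p_{(1+\eta)t}(z-w)$.
\qed

\begin{thm}\label{t:upper}
Suppose $({\bf OD}_T)$ holds and $\eps\in(0,1/2]$. There is $c=c(K,\eps)$ such that for
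every open set $D\subset\R^d$ and every $(t,x,y)\in(0,T)\times D\times D$,
$$
p_D(t,x,y)\le c\,M_D(t,x)\,\wh M_D(t,y)\,p_{(1+\eps)t}(y-x).
$$
\end{thm}

\pf Take $\eta=\eps/3$ and $\zeta=\sigma\wedge(t/2)$. By the strong Markov property, for
a.e.\ $y$,
$$
p_D(t,x,y)\le\E_x\big[p_{t-\zeta}(y-X_\zeta);\ \zeta<\tau_D\big].
$$
Let $F$ be the event that $\sigma\le t/2$ and $X_\sigma-X_{\sigma-}\notin B$.

Outside $F$ we have $X_\zeta-x\in B_2$, so
$p_{t-\zeta}(y-X_\zeta)\le c\,p_{(1+\eps)t}(y-x)$ by Theorem \ref{t:harnack}.
Moreover, by Lemma \ref{l:ball}(iii),
$$
\P_x(\zeta<\tau_D)\le\P_x(\tau_D>t/2)+\P_x(\sigma\le\tau_D\wedge t)\le(2+A)M_D(t,x).
$$
By the L\'evy system formula, Theorem \ref{t:harnack} and Lemma \ref{l:jump}, the
contribution of $F$ is at most
\begin{align*}
\E_x\int_0^{\zeta\wedge\tau_D}\!\!\int_{B^c}p_{t-u}(y-X_u-w)\,\nu(dw)\,du
&\le c\,\E_x[\tau_D\wedge t]\int_{B^c}p_{(1+\eta)t}(y-x-w)\,\nu(dw)\\
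&\le c\,M_D(t,x)\,p_{(1+\eps)t}(y-x).
\end{align*}
Thus $p_D(t,x,y)\le c\,M_D(t,x)\,p_{(1+\eps)t}(y-x)$ for a.e.\ $y$.

Apply this bound at time $t/2$, to $X$ and to its dual, in \eqref{e:pD}. The two free
densities convolve to $p_{(1+\eps)t}(y-x)$, and $M_D(t/2,x)\le2M_D(t,x)$ by
\eqref{e:SM}.
\qed

\section{Lower bound estimates in half-spaces}\label{S:5}

We work with the random walk $Y_j=X_{jh}-X_0$, where $h>0$. Let $Z_j$ be its last
coordinate. Since $\mu_h$ has a density, the numbers $Z_0,Z_1,\dots$ are almost surely
distinct. Put $\alpha_0=\beta_0=\delta_0$ and, for $k\ge1$,
$$
\alpha_k(dw):=\P(Z_1<0,\dots,Z_k<0,\ Y_k\in dw),\qquad
\beta_k(dw):=\P(Z_1>0,\dots,Z_k>0,\ Y_k\in dw).
$$
For $x\in\bH$ let
$$
Q^h_n(x,dy):=\P_x\big(X_{jh}\in\bH\hbox{ for }0\le j\le n,\ X_{nh}\in dy\big).
$$

Reversing the order of the first $k$ increments shows that $\alpha_k$ is also the law of
$Y_k$ on the event $\{Z_k=\min_{j\le k}Z_j\}$. Hence, on the event
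$\{Z_k=\min_{j\le n}Z_j\}$, the pair $(Y_k,Y_n-Y_k)$ has law
$\alpha_k\otimes\beta_{n-k}$. A path stays in $\bH$ exactly when its lowest point is in
$\bH$. This gives the Wiener--Hopf formulas
\begin{equation}\label{e:WH}
\mu_{nh}=\sum_{k=0}^n\alpha_k*\beta_{n-k},\qquad
\gamma Q^h_n=\sum_{k=0}^n\big[\1_\bH\,(\gamma*\alpha_k)\big]*\beta_{n-k},
\end{equation}
the second for every finite measure $\gamma$ on $\bH$.

\begin{lemma}\label{l:id}
For $x\in\bH$ and $n\ge0$,
$$
(n+1)\,Q^h_n(x,\cdot)=\sum_{k+l\le n}
\Big[\1_\bH\Big(\big[\1_\bH\,(\delta_x*\alpha_k)\big]*\mu_{(n-k-l)h}\Big)\Big]*\beta_l .
$$
When $k+l<n$, the corresponding term has the density
\begin{equation}\label{e:term}
y\mapsto\int_{\bH-x}\int_{y-\bH}p_{(n-k-l)h}(y-x-a-b)\,\beta_l(db)\,\alpha_k(da).
\end{equation}
\end{lemma}

\pf By the Markov property, $(n+1)Q^h_n=\sum_{j=0}^nQ^h_jQ^h_{n-j}$. Applying the second
formula of \eqref{e:WH} to both factors, we get
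$$
(n+1)\,Q^h_n(x,\cdot)=\sum_{k+i+i'+l=n}
\Big[\1_\bH\Big(\big[\1_\bH\,(\delta_x*\alpha_k)\big]*\beta_i*\alpha_{i'}\Big)\Big]*\beta_l .
$$
For fixed $k$ and $l$, the first formula of \eqref{e:WH} shows that the measures
$\beta_i*\alpha_{i'}$ sum to $\mu_{(n-k-l)h}$. Writing out the convolutions gives
\eqref{e:term}.
\qed

From now on $h=t/n$, where $n$ is a power of $2$. As $n\to\infty$, the measures
$Q_n^{t/n}(x,\cdot)$ decrease. A right continuous path that is in $\bH$ at all the times
$jt/n$, for all such $n$, stays in $\overline\bH$ during $[0,t]$. Therefore, for Borel
sets $E$ and $\delta>0$,
\begin{equation}\label{e:lim}
\lim_nQ_n^{t/n}(x,E)\le\P_{x+\delta e_d}\big(\tau_\bH>t,\ X_t\in E+\delta e_d\big).
\end{equation}

\begin{lemma}\label{l:SM}
$M_\bH(t,x)\le2K\,S_\bH(t,x)$ for all $t\in(0,T)$ and $x\in\bH$.
\end{lemma}

\pf The Sparre Andersen identity \cite[Section XII.7]{F} states that
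$$
\sum_{i\ge0}|\beta_i|s^i=\exp\Big(\sum_{j\ge1}\frac{s^j}j\,\P(Z_j>0)\Big),\qquad0\le s<1.
$$
Differentiating, we get $i|\beta_i|=\sum_{j=1}^i\P(Z_j>0)|\beta_{i-j}|$.
By Lemma \ref{l:sector}(ii), it follows that
$2K(i+1)|\beta_i|\ge\sum_{l\le i}|\beta_l|$ for $i\le n$. So, by \eqref{e:WH},
\begin{align*}
2K(n+1)Q^h_n(x,\bH)&\ge\sum_{k+l\le n}\alpha_k(\bH-x)\,|\beta_l|
=\sum_{j=0}^nQ^h_j(x,\bH)\\
&\ge\sum_{j=0}^n\P_x(\tau_\bH>jh)\ge n\,M_\bH(t,x).
\end{align*}
By \eqref{e:lim}, $M_\bH(t,x)\le2K\,S_\bH(t,x+\delta e_d)$. Now let $\delta\to0$.
\qed

\begin{thm}\label{t:lower}
Suppose $({\bf OD}_T)$ holds and $\eps\in(0,1/2]$. There is $c=c(K,\eps)>0$ such that for
every $(t,x,y)\in(0,T)\times\bH\times\bH$,
$$
p_\bH(t,x,y)\ge c\,S_\bH(t,x)\,\wh S_\bH(t,y)\,p_{(1-\eps)t}(y-x).
$$
\end{thm}

\pf Take $\eta=\eps/2$ and $N=\lfloor\theta n\rfloor$, and set
$$
U:=\sum_{k=0}^N\alpha_k,\qquad V:=\sum_{l=0}^N\beta_l .
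$$
In Lemma \ref{l:id} keep only the terms with $k,l\le N$, and restrict \eqref{e:term} to
$a,b\in B$. Then $(1-\eta)t\le(n-k-l)h\le t$ and $a+b\in B_2$. So Theorem
\ref{t:harnack} gives, as measures on $\bH$,
\begin{equation}\label{e:low1}
(n+1)\,Q^h_n(x,dy)\ge c\,U\big(B\cap(\bH-x)\big)\,V\big(B\cap(y-\bH)\big)\,
p_{(1-\eps)t}(y-x)\,dy .
\end{equation}

On the event $\{\tau_\bH\wedge\sigma>jh\}$, the lowest of the points $Y_0,\dots,Y_j$ lies
in $B\cap(\bH-x)$. Splitting the walk at that point and summing over $j\le N$, we get
$$
U\big(B\cap(\bH-x)\big)\,|V|\ge\sum_{j=0}^N\P_x(\tau_\bH\wedge\sigma>jh)
\ge\frac1h\,\E_x[\tau_\bH\wedge\sigma\wedge\theta t]\ge\frac{\theta n}2\,S_\bH(t,x).
$$
The last step uses Lemma \ref{l:ball}(iv) and \eqref{e:SM}. For the dual process,
$\wh\alpha_k$ and $\wh\beta_k$ are the images of $\beta_k$ and $\alpha_k$ under
$w\mapsto-w$. Hence the same argument gives
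$$
V\big(B\cap(y-\bH)\big)\,|U|\ge\frac{\theta n}2\,\wh S_\bH(t,y).
$$
Finally, by the first formula of \eqref{e:WH},
$|U|\,|V|\le\sum_{j=0}^{2N}|\mu_{jh}|=2N+1\le2n$.

Combining these three bounds with \eqref{e:low1}, we obtain
$$
Q_n^{t/n}(x,dy)\ge c\,S_\bH(t,x)\,\wh S_\bH(t,y)\,p_{(1-\eps)t}(y-x)\,dy,
$$
with $c$ independent of $n$. By \eqref{e:lim} and continuity, the density on the right is
at most $p_\bH(t,x+\delta e_d,y+\delta e_d)$ for all $y\in\bH$ and $\delta>0$.
Let $\delta\to0$.
\qed

\section{Two-sided estimates}\label{S:6}

We can now prove the main result. Since ({\bf OD}) is invariant under rotations, it
applies to every open half-space with the same constants.

\begin{thm}\label{t:main}
Let $X$ be a L\'evy process in $\R^d$ such that $X_t$ has a density for every $t>0$.
The following are equivalent, where the inequalities in {\rm (b)} and {\rm (c)} are
required for all $t>0$, all $x\in\bH$ and a.e.\ $y\in\bH$.
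\begin{itemize}
\item[\rm (a)] Condition {\rm ({\bf OD})} holds.
\item[\rm (b)] For every $\eps\in(0,1/2]$ there is $c\ge1$ such that
$$
c^{-1}S_\bH(t,x)\wh S_\bH(t,y)\,p_{(1-\eps)t}(y-x)\le p_\bH(t,x,y)\le
c\,S_\bH(t,x)\wh S_\bH(t,y)\,p_{(1+\eps)t}(y-x).
$$
\item[\rm (c)] The upper bound in {\rm (b)} holds for some $\eps>0$, or the lower bound
holds for some $\eps\in(0,1)$.
\item[\rm (d)] There is $c\ge1$ such that $p_t\le c\,p_{2t}$ a.e.\ for every $t>0$.
\end{itemize}
Moreover, if $({\bf OD}_T)$ holds for some $T\in(0,\infty]$, then the estimate in
{\rm (b)} holds at every $(t,x,y)\in(0,T)\times\bH\times\bH$, with $c$ depending only on
$K$ and $\eps$.
\end{thm}

\pf The last assertion follows from Theorem \ref{t:upper}, Lemma \ref{l:SM} (for $X$ and
its dual) and Theorem \ref{t:lower}. Hence (a) implies (b), and clearly (b) implies (c).

Assume (c), and let $x=Re_d$ with $R\to\infty$. For every Borel set $E$ and every
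$z\in\R^d$,
$$
\P_x(X_t\in x+E,\ \tau_\bH>t)\to\mu_t(E),\qquad S_\bH(t,x)\to1,\qquad
\wh S_\bH(t,x+z)\to1.
$$
So the upper bound gives $\mu_t\le c\,\mu_{(1+\eps)t}$, and the lower bound gives
$\mu_{(1-\eps)t}\le c\,\mu_t$. In either case (a) follows from Proposition \ref{p:conv}.
The same proposition shows that (d) implies (a), and Theorem \ref{t:harnack} shows that
(a) implies (d).
\qed

For symmetric $X$, let $\Phi_1(r):=1/\sup_{|s|\le1/r}\Psi(se_d)$. If $\Psi(se_d)$ is
unbounded in $s$, then, with absolute constants,
\begin{equation}\label{e:surv}
S_\bH(t,x)\asymp1\wedge\sqrt{\Phi_1(x_d)/t}\qquad\hbox{for }t>0,\ x\in\bH.
\end{equation}
This is \cite[Lemma 2.5]{CK}, which is taken from \cite{BGR2,KMR}.

\begin{cor}\label{c:sym}
Let $X$ be a symmetric L\'evy process and $\eps\in(0,1/2]$. Then {\rm ({\bf VD})} holds if
and only if $X$ has a transition density and there is $c\ge1$ such that
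$$
c^{-1}p_{(1-\eps)t}(y-x)\le
\frac{p_\bH(t,x,y)}
{\big(1\wedge\sqrt{\Phi_1(x_d)/t}\,\big)\big(1\wedge\sqrt{\Phi_1(y_d)/t}\,\big)}
\le c\,p_{(1+\eps)t}(y-x)
$$
for all $(t,x,y)\in(0,\infty)\times\bH\times\bH$.
\end{cor}

\pf If $X$ has a density, then $\Psi(\xi)\to\infty$ as $|\xi|\to\infty$, so
\eqref{e:surv} applies. By Theorem \ref{t:main}, it suffices to show that ({\bf VD}) is
equivalent to ({\bf OD}). Let $W(\lambda)=|\{\Psi\le\lambda\}|$ and
$$
I(t):=\int e^{-t\Psi(\xi)}d\xi=\int_0^\infty e^{-u}\,W(u/t)\,du .
$$
By symmetry and Fourier inversion, ({\bf OD}) says that $I(t)\le KI(2t)<\infty$ for all
$t>0$. This follows at once from ({\bf VD}).

Conversely, assume ({\bf OD}) and let $a=2\log(2K)$. Then
$$
I(t)\le W(a/t)+e^{-a/2}I(t/2)\le W(a/t)+I(t)/2 .
$$
Also $W(1/t)\le e\,I(t)$. Hence
$W(2\lambda)\le e\,I(1/(2\lambda))\le c\,I(a/\lambda)\le2c\,W(\lambda)$.
\qed

We turn to half-space-like open sets, using the method of \cite{CT} of pushing the
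starting points inward. Let $\bH_b:=\{x_d>b\}$.

\begin{thm}\label{t:like}
Suppose {\rm ({\bf OD})} holds. Let $b>0$ be such that $\nu(\{w_d>b\})>0$ and
$\nu(\{w_d<-b\})>0$, and let $\eps\in(0,1/2]$. There are $t_1>0$ and $c\ge1$, depending
only on $X$, $b$ and $\eps$, such that
$$
c^{-1}S_D(t,x)\wh S_D(t,y)\,p_{(1-\eps)t}(y-x)\le p_D(t,x,y)\le
c\,S_D(t,x)\wh S_D(t,y)\,p_{(1+\eps)t}(y-x)
$$
for every open set $D$ with $\bH_b\subset D\subset\bH$ and every
$(t,x,y)\in[t_1,\infty)\times D\times D$.
\end{thm}

\pf Choose $\delta>0$ and a compact set $F_0\subset\{w_d>b+3\delta\}$ with $\nu(F_0)>0$
and $\nu(-F_0)>0$. Let $F$ be the closed $2\delta$-neighborhood of $F_0$, and write
$x':=x+\delta e_d$. Every estimate below also holds for the dual process.

{\it Step 1: crossing the layer.} Let $\sigma':=\inf\{u:|X_u-X_0|\ge\delta\}$. Apply
Dynkin's formula to a non-negative $C_b^2$ function that vanishes at $0$ and equals $1$ on
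$\{|w|\ge\delta\}$. This gives $\P_x(\sigma'\le\zeta)\le A'\E_x[\zeta]$ for bounded
stopping times $\zeta$, with $A'=A'(X,\delta)$. Put $s=1/(2A')$. Then
$\P_x(\sigma'>s)\ge1/2$ and, as in the proof of Lemma \ref{l:ball}(iv),
$$
\E_x[\tau_D\wedge\sigma'\wedge s]\ge sM_D(s,x)/2 .
$$
By the L\'evy system formula, the probability that a jump in $F_0$ occurs by time
$\tau_D\wedge\sigma'\wedge s$ is $\nu(F_0)\,\E_x[\tau_D\wedge\sigma'\wedge s]$. Such a jump
can occur only at $\sigma'$, and it lands in $\bH_{b+2\delta}$. With probability at least
$1/2$, the process then moves less than $\delta$ during a further time $s$. Hence
\begin{equation}\label{e:cross}
\P_x(\tau_D>s,\ X_s\in x+F)\ge c\,M_D(s,x)\qquad\hbox{for }x\in D.
\end{equation}

{\it Step 2: comparison with the half-space.} By Lemma \ref{l:SM},
$S_\bH(3s,x')\ge S_\bH(3s,\delta e_d)>0$ for $x\in\bH$. So Theorems \ref{t:upper} and
\ref{t:lower} give, for $x,z\in D$,
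\begin{equation}\label{e:comp}
p_D(s,x,z)\le c\,M_D(s,x)\wh M_D(s,z)\,p_{3s/2}(z-x)
\le c\,M_D(s,x)\wh M_D(s,z)\,p_\bH(3s,x',z').
\end{equation}
Since $D+\delta e_d\subset\bH$, we also have $p_D(u,x,z)\le p_\bH(u,x',z')$ for all $u>0$.
Thus, for $t>2s$, the Chapman--Kolmogorov equation and \eqref{e:comp} give
$S_D(t,x)\le c\,M_D(s,x)S_\bH(t+2s,x')$ and
\begin{equation}\label{e:likeup}
p_D(t,x,y)\le c\,M_D(s,x)\wh M_D(s,y)\,p_\bH(t+4s,x',y').
\end{equation}
In the other direction, \eqref{e:cross} gives
\begin{equation}\label{e:likelow}
p_D(t,x,y)\ge c\,M_D(s,x)\wh M_D(s,y)\inf_{w,\wt w\in F}p_{\bH_b}(t-2s,x+w,y+\wt w).
\end{equation}
For $w\in F$, the distance from $x+w$ to $\partial\bH_b$ exceeds $x_d+\delta$. So
$S_{\bH_b}(u,x+w)\ge S_\bH(t,x')$ for $u\le t$. Using \eqref{e:cross} once more, we conclude
that
\begin{equation}\label{e:likeS}
S_D(t,x)\asymp M_D(s,x)\,S_\bH(t,x')\qquad\hbox{for }t>2s,\ x\in D.
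\end{equation}

{\it Step 3: conclusion.} Let $\eta=\eps/3$. Apply Theorem \ref{t:main}, with $\eta$ in
place of $\eps$, in \eqref{e:likeup} and \eqref{e:likelow}. In view of \eqref{e:likeS},
$$
c^{-1}\inf_{w\in F-F}p_{(1-\eta)(t-2s)}(y-x+w)\le
\frac{p_D(t,x,y)}{S_D(t,x)\wh S_D(t,y)}\le c\,p_{(1+\eta)(t+4s)}(y-x).
$$
The continuous function $\re\Psi$ vanishes only at $0$ and tends to infinity, and
$e^{-\re\Psi}$ is integrable. Hence $\pi_u\to\delta_0$ weakly as $u\to\infty$, and by
\eqref{e:rho}, $\rho_u\to0$ uniformly on compact sets. So we can choose $t_1\ge8s/\eta$
such that the set $B_2$ of \eqref{e:balls} contains $F-F$ for all $t\ge t_1$. For such $t$,
$$
(1-\eta)(t-2s)\ge(1-2\eta)t\qquad\hbox{and}\qquad(1+\eta)(t+4s)\le(1+2\eta)t .
$$
Theorem \ref{t:harnack}, applied to both sides, completes the proof.
\qed

\begin{example}\label{ex:1}\rm
Condition ({\bf OD}) holds in each of the following cases.

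(i) $X$ is symmetric and satisfies the parabolic Harnack inequality {\bf PHI($\Phi$)} of
\cite{CK}. The densities are then bounded by \cite[Theorem 3.2]{CK}, and
{\bf PHI($\Phi$)} applied to $p$ gives $p_t(0)\le c\,p_{2t}(0)$. So Corollary \ref{c:sym}
contains the estimate of \cite[Remark 7.2(i)]{CK}. It needs no dilation of space, and it
uses none of ({\bf UJS}), ({\bf Comp}), ({\bf HKC}) or the bounds on the L\'evy density.

(ii) $X$ is symmetric and, for some $c,\alpha>0$,
$\Psi(\lambda\xi)\ge c\lambda^\alpha\Psi(\xi)>0$ for all $\lambda\ge1$ and $\xi\ne0$. Then
$\{\Psi\le2\lambda\}$ is bounded and lies in a fixed dilate of $\{\Psi\le\lambda\}$, so
({\bf VD}) holds. This allows different orders in different directions, and degenerate
Gaussian parts. It also allows the purely atomic L\'evy measure
$$
\nu=\sum_{j\in\mathbb Z}\sum_{i=1}^d2^{j\alpha}
\big(\delta_{2^{-j}e_i}+\delta_{-2^{-j}e_i}\big),\qquad0<\alpha<2,
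$$
for which $\Psi(\xi)\asymp|\xi|^\alpha$.

(iii) $X$ is non-degenerate and strictly $\alpha$-stable, with arbitrary spectral measure,
and $p_1(0)>0$. By scaling we may take $K=2^{d/\alpha}m(1)/p_1(0)$.

(iv) $X$ has mean zero, finite variance and a non-degenerate Gaussian part. Here
$m(t)\le c\,t^{-d/2}$, and $t^{d/2}p_t(0)$ is positive and continuous. By Fourier inversion
and dominated convergence, it has positive limits at $0$ and at $\infty$.
\end{example}

\begin{remark}\rm
(i) Suppose ({\bf OD}) holds and $p_t$ is radial and non-increasing. One of two increments
summing to $z$ has length at least $|z|/2$, so $p_{2t}(z)\le2p_t(z/2)$. Also
$\Phi_1(r)\asymp1/\Psi(e_d/r)$ by \cite{BGR1}. Hence Corollary \ref{c:sym} and
\eqref{e:time} give \eqref{e:conj} for $D=\bH$ exactly as conjectured, with $c_2=2$ and
$c_3=1/2$.

(ii) One cannot take $\eps=0$ in general. For $\Psi(\xi)=|\xi|^2$ we have
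$p_\bH(t,x,y)=(1-e^{-x_dy_d/t})\,p_t(y-x)$, which violates the upper bound with $\eps=0$.
If ({\bf OD}) holds and in addition $p_{2t}\le c\,p_t$ for all $t$, then $\eps=0$ is
allowed, by \eqref{e:time}. Under ({\bf OD}) alone the dilation disappears after
integration in time, because $S_\bH(t,x)\asymp S_\bH(2t,x)$ by \eqref{e:SM} and Lemma
\ref{l:SM}. So the Green function of $\bH$ satisfies
$$
G_\bH(x,y)\asymp\int_0^\infty S_\bH(t,x)\,\wh S_\bH(t,y)\,p_t(y-x)\,dt .
$$

(iii) The necessity of ({\bf OD}) refers to the form \eqref{e:main} with $\eps>0$.
Estimates of other forms can hold without it; see \cite{CKK} for processes with low
intensity of small jumps. For a simple instance in $\R^2$, let $X^1$ be a Brownian motion
with non-zero drift, and let $X^2$ be an independent symmetric $\alpha$-stable process
with $\alpha<2$. Then ({\bf OD}) fails, but \eqref{e:main} holds with $\eps=0$ by the
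one-dimensional estimate of \cite{CT}.
\end{remark}

\end{document}
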